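# Interval Decomposition of Persistence Modules over Arbitrary Rings and Posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo and Henselman-Petrusek proved that a finite sequence of finitely generated free modules over a principal ideal domain splits into interval modules exactly when its structure maps have free cokernels. Later work reached infinite chains and zigzags over commutative Noetherian rings. We give a necessary and sufficient condition for interval decomposability that holds over every ring and every poset. On chains and zigzags it takes an elementary form that allows torsion, and it identifies the exact class of rings over which the original theorem is true. On any poset, it shows that a pointwise finitely generated free module over $\mathbb Z$ is interval decomposable if and only if it is so over every field, with the same barcode.

## 1 Introduction

A *persistence module* is a functor $f$ from a poset $P$ to the modules over a ring $R$. The homology of a family of spaces is the main example. One-parameter persistent homology uses a totally ordered $P$ (a *chain*), while zigzag and multiparameter persistence use other posets. In each case one would like to summarize $f$ by a barcode.

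For an interval $I\subseteq P$ and a module $N$, let $N[I]$ be the persistence module that is constantly $N$ on $I$ and zero elsewhere. We call $f$ *interval decomposable* if $f\cong\bigoplus_I N_I[I]$. The intervals with $N_I\ne0$ are the *bars* of $f$.

Suppose that $R$ is a principal ideal domain (PID), $P$ is a finite chain, and $f$ is pointwise free and finitely generated. Luo and Henselman-Petrusek [13] showed that $f$ is interval decomposable if and only if every structure map has free cokernel. They later allowed infinite chains [14], and Upegui Keagy [18] treated chains and zigzags over commutative Noetherian rings. Two problems remain.

**Problem 1.** Over which rings is the cokernel criterion true, and what becomes of it when the modules have torsion?

**Problem 2.** What replaces the criterion on a general poset?

We solve both. Call a ring *orthogonally finite* if it contains no infinite set of nonzero orthogonal idempotents. For a simple $R$-module $S$, put $f^S=\operatorname{Hom}_R(f,S)$. This is a $P^{\mathrm{op}}$-module of vector spaces over the prime field of the division ring $\operatorname{End}_R(S)$.

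**Theorem 1 (Main result).** *Let $R$ be any ring and $P$ any poset, and let $f$ be pointwise finitely generated and projective. All restrictions of $f$ to finite subsets of $P$ are interval decomposable if and only if the following two conditions hold.*

- **(C)** *For all finite subsets $A\subseteq F\subseteq P$, the map $\operatorname{colim} f|_A\to\operatorname{colim} f|_F$ has projective cokernel.*
- **(S)** *For every simple module $S$ and every finite $F\subseteq P$, the module $f^S|_F$ is interval decomposable.*

*The module $f$ itself is interval decomposable if and only if, in addition, the following holds.*

- **(B)** *For each $x\in P$, the number of bars of $f|_F$ containing $x$ is bounded as $F$ ranges over the finite subsets containing $x$.*

*Condition (B) is redundant if all matrix rings over $R$ are orthogonally finite.*

For $A=\{a\}$ and $F=\{a,b\}$ with $a\le b$, the map in (C) is the structure map $f(a\le b)$. Condition (S) concerns field coefficients only, and it is automatic on chains and zigzags. None of the three conditions can be dropped (Section 3).

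The passage from finite to infinite posets needs no assumption on the values of $f$. An interval decomposition is *locally finite* if each point lies in finitely many bars. This is automatic when $f$ is pointwise finitely generated.

**Theorem 2 (Finite subsets suffice).** *A persistence module $f$, over any ring and any poset, has a locally finite interval decomposition if and only if all its finite restrictions are interval decomposable and (B) holds. In that case each nonzero $N_I$ occurs in the decomposition of a finite restriction. Condition (B) is redundant if every ring $\operatorname{End}_R(f_x)$ is orthogonally finite.*

Call a homomorphism *split* if its kernel and image are direct summands. Section 2.1 defines generalized zigzags and their fence maps. Every chain is a generalized zigzag, and its fence maps are its structure maps.

**Theorem 3 (Chains and zigzags, with torsion).** *Let $f$ be any persistence module, over any ring, on a generalized zigzag. All finite restrictions of $f$ are interval decomposable if and only if all fence maps of $f$ are split. On a chain, $f$ has a locally finite interval decomposition if and only if its structure maps are split and each $f_x$ contains only finitely many of their kernels and images.*

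For example, a persistence module of finitely generated abelian groups on any chain is interval decomposable exactly when its structure maps are split.

### 1.1 Contributions

We remove all hypotheses on the ring and the poset from the decomposition theorems of [13, 14, 18]. We determine exactly the rings over which the cokernel criterion holds on all chains (Corollaries 1 and 2). We also allow torsion, a direction proposed in [13] (Theorem 3 and Proposition 2). Finally, we extend the link between integral decompositions and independence of the coefficient field from one parameter to arbitrary posets (Theorem 5 and Corollary 3).

### 1.2 Organization

Section 2 gives definitions and reviews earlier work. Section 3 derives the applications. Section 4 proves uniqueness of interval decompositions. Section 5 proves necessity in Theorems 1 and 2, and Section 6 proves sufficiency. Section 7 treats arbitrary values and proves Theorem 3. Section 8 concludes.

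## 2 Background

### 2.1 Persistence modules

Rings are nonzero and unital, but need not be commutative. Modules are left modules. Subsets of $P$ carry the induced order.

A subset $K$ is *convex* if $x\le y\le z$ and $x,z\in K$ imply $y\in K$. Connectedness and components refer to the comparability graph. An *interval* is a nonempty, convex, connected subset. For convex $K$, the module $N[K]$ has value $N$ on $K$, identity maps within $K$, and value $0$ elsewhere. It is the direct sum of the $N[C]$ over the components $C$ of $K$. Hence restrictions of interval decomposable modules are interval decomposable.

In a decomposition $\bigoplus_I N_I[I]$, each interval appears once, and $N_I$ is its *multiplicity module*. If all $N_I$ are free, then $f$ is a direct sum of the usual interval modules $R[I]$. Over a field, the *barcode* lists each $I$ with multiplicity $\dim N_I$.

A homomorphism $u$ is split if and only if $uvu=u$ for some $v$, so additive functors preserve split maps. A map between projective modules is split if and only if its cokernel is projective.

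A *generalized zigzag* is a poset in which every finite subset lies in a finite subposet whose Hasse diagram is a path. A *fence* is a finite subset $Z$, with $|Z|\ge2$, whose comparability graph is a path. Its *fence map* is
$$f_Z:\bigoplus_{a\text{ minimal in }Z}f_a\longrightarrow\bigoplus_{b\text{ maximal in }Z}f_b,$$
with entry $f(a\le b)$ if $a<b$ and entry $0$ otherwise.

We use the following classical result. It combines Gabriel's theorem with the fact that every module over an algebra of finite representation type is a direct sum of finite-dimensional indecomposables.

**Theorem 4** ([11], [16]). *If the Hasse diagram of a finite poset $P$ is a path, then every $P$-module of vector spaces, of any dimension, is interval decomposable.*

### 2.2 Earlier work

Over a field, pointwise finite-dimensional modules on chains and zigzags are interval decomposable [7, 9]. Over rings, the closest work is that of Upegui Keagy [18, Theorems A–C], who uses summands $N[I]$ with $N$ projective. She treats finite quivers of type $A$ over Noetherian rings, and arbitrary chains and zigzag posets over commutative Noetherian rings. Condition (C) is modelled on her projective colimit conditions, which concern a segment of a zigzag and its endpoints. Corollary 1 below recovers her existence theorems.

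For a finite chain, Theorem 3 is in essence the Jordan form of a nilpotent ring element whose powers are von Neumann regular [5, 12]. We do not claim that case as new.

Several ideas in our proofs have antecedents.

- The use of constant fibre dimensions to lift a normal form goes back to Wasow [19]. Crawley-Boevey [10] decomposes rigid quiver representations over commutative rings.
- The complex in Section 6.1 reflects the finiteness of interval resolutions over a field [3]. See also [1].
- The submodules in Section 6.2 play the role of the functorial filtrations of [9] and the saecular lattices of [13].

On two-parameter grids, restrictions of bounded size do not detect interval decomposability [8]. Theorem 2 therefore has to allow finite subsets of every size.

## 3 Applications

The proofs in Sections 4–7 do not use this section.

### 3.1 The exact range of the cokernel criterion

**Corollary 1.** *The following are equivalent for a ring $R$.*

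1. *All matrix rings over $R$ are orthogonally finite.*
2. *On every generalized zigzag, a pointwise finitely generated projective module is interval decomposable whenever its fence maps have projective cokernels.*
3. *On every chain, a pointwise finitely generated projective module is interval decomposable whenever its structure maps have projective cokernels.*

*Proof.* Under 1, the endomorphism ring of a finitely generated projective module is orthogonally finite, since it is a corner of some $\operatorname{End}(R^n)$. Theorems 2 and 3 then give 2. Statement 3 is a special case of 2.

Suppose that $e_1,e_2,\dots$ are nonzero orthogonal idempotents in $\operatorname{End}(R^n)$. On the chain $1<2<\dots<\infty$, put $f_i=\operatorname{im}(e_1+\dots+e_i)$ and $f_\infty=R^n$, with inclusions as structure maps. All cokernels are projective, but $f_\infty$ contains infinitely many images. By Theorem 3, statement 3 fails. ∎

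Statement 1 holds for all left or right Noetherian rings. A commutative ring satisfies it exactly when it has finitely many idempotents. Indeed, such a ring is a finite product of rings over which finitely generated projectives have constant rank, whereas an infinite Boolean algebra of idempotents contains an infinite orthogonal set. In particular, every integral domain qualifies.

**Corollary 2.** *Consider the statement: on every chain, a pointwise finitely generated free module is a direct sum of modules $R[I]$ if and only if its structure maps have free cokernels. This statement is true if and only if $R$ has invariant basis number and all finitely generated stably free $R$-modules are free.*

*Proof.* A direct sum of modules $R[I]$ has free cokernels over any ring. Assume the two conditions on $R$, and let $f$ have free cokernels. By Theorem 3, its restriction to a finite chain $1<\dots<n$ decomposes. The images $V_{i,j}=\operatorname{im}f(i\le j)$ are stably free, and hence free. With $V_{0,j}=V_{i,n+1}=0$, we have
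$$N_{[i,j]}\oplus V_{i-1,j}\oplus V_{i,j+1}\cong V_{i,j}\oplus V_{i-1,j+1}.$$
Thus $N_{[i,j]}$ is stably free, and hence free. At most $\operatorname{rank}f_x$ bars contain $x$, so Theorem 2 gives a decomposition with free multiplicity modules.

Conversely, assume the statement. Applying it to a surjection $R^b\to R^a$ shows that the kernel is free, so stably free modules are free. If $R^n\cong R^{n+k}$ with $k>0$, iteration gives decompositions $R^n=V_1\oplus\dots\oplus V_i\oplus U_i$ with $V_i\cong R^k$ and $U_i\cong R^n$. Then $f_i=V_1\oplus\dots\oplus V_i$ and $f_\infty=R^n$ give a counterexample, as in Corollary 1. ∎

### 3.2 Independence of the coefficient field

Write $\kappa(\mathfrak p)$ for the residue field at a prime $\mathfrak p$ of a commutative ring.

**Theorem 5.** *Let $R$ be a reduced commutative ring and $P$ any poset, and let $f$ be pointwise finitely generated and projective. Then $f$ is interval decomposable if and only if both of the following hold:*

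- *every fibre $f\otimes\kappa(\mathfrak p)$ is interval decomposable;*
- *for each $x$, the multiset of bars of the fibre containing $x$ is a locally constant function of $\mathfrak p\in\operatorname{Spec}R$.*

*Over an integral domain, the second condition says that all fibres have the same barcode.*

*Proof.* If $f=\bigoplus N_I[I]$, then each $N_I$ is finitely generated projective and so has locally constant rank. Only finitely many bars contain a given $x$. This proves necessity.

For sufficiency, fix finite sets $A\subseteq F$. The barcode of $(f\otimes\kappa(\mathfrak p))|_F$ is locally constant in $\mathfrak p$. The cokernel in (C) is finitely presented and commutes with base change. By Lemma 3, the dimension of each of its fibres is determined by that barcode. Over a reduced ring, a finitely generated module with locally constant fibre dimension is projective [17, Tag 0FWG]. Thus (C) holds. Condition (S) holds because $f^{R/\mathfrak m}$ is the dual of $f\otimes R/\mathfrak m$.

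Every nonzero multiplicity module of $f|_F$ has a nonzero fibre. Hence every bar of $f|_F$ containing $x$ is the component of $x$ in $I\cap F$, where $I$ is a bar of some fibre of $f$. Since $\operatorname{Spec}R$ is quasi-compact, only finitely many such $I$ contain $x$. This gives (B), and Theorem 1 applies. ∎

Reducedness is necessary. If $\varepsilon\ne0$ is nilpotent, then $R\xrightarrow{\varepsilon}R$ has the same barcode in every fibre, but its cokernel is not projective.

The next result extends the one-parameter field-independence theorems of [13, 14, 15].

**Corollary 3.** *Let $\mathcal K$ be a diagram of spaces on any poset, with all groups $H_{k-1}(\mathcal K_x;\mathbb Z)$ and $H_k(\mathcal K_x;\mathbb Z)$ finitely generated. The following are equivalent.*

1. *For every field $\mathbb F$, the module $H_k(\mathcal K;\mathbb F)$ is interval decomposable, and its barcode does not depend on $\mathbb F$.*
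2. *Each $H_{k-1}(\mathcal K_x;\mathbb Z)$ is free, and $H_k(\mathcal K;\mathbb Z)$ is a direct sum of modules $\mathbb Z[I]$.*

*Proof.* Under 1, the dimension of $H_k(\mathcal K_x;\mathbb F)$ does not depend on $\mathbb F$. By the universal coefficient theorem, the integral groups in degrees $k-1$ and $k$ are then free. They are also free under 2. In both cases $H_k(\mathcal K;\mathbb F)\cong H_k(\mathcal K;\mathbb Z)\otimes\mathbb F$, and Theorem 5 applies. ∎

### 3.3 The role of each condition

The module $\mathbb Z\xrightarrow{2}\mathbb Z$ shows that (C) is needed, and Corollary 1 shows that (B) is needed. Condition (S) can fail at a single prime.

**Example 1.** Let $P$ consist of incomparable points $1,2,3$ below a point $t$, and fix a prime $p$. Put $f_t=\mathbb Z^3$, and let $f_1,f_2,f_3\subset f_t$ be the kernels of the linear forms $x$, $y$ and $x+y+pz$.

Each $\mathbb Z^3/f_i$ is free, and any two of the $f_i$ span $\mathbb Z^3$. Hence (C) holds. In characteristic different from $p$, the three planes are the coordinate planes of a basis, so the fibre is interval decomposable. In characteristic $p$, they are distinct and share a line, so no basis is adapted to all three. Thus $f$ is not interval decomposable.

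**Remark 1.** By [2], the finite connected posets on which all finite-dimensional modules over a field are interval decomposable are those of type $A$ and the bipaths. (A bipath consists of two chains sharing their least and greatest elements.) By [16], the restriction on dimension can be dropped. Hence these are exactly the finite connected posets on which (C) alone characterizes interval decomposability over every ring.

## 4 Uniqueness of Interval Decompositions

For convex sets $J$ and $K$, let $c(J,K)$ be the set of components of $J\cap K$ that are down-closed in $J$ and up-closed in $K$. The following description of morphisms is standard over a field (see, e.g., [6]).

**Lemma 1.** *A morphism $N[J]\to N'[K]$ is given by one arbitrary homomorphism $N\to N'$ on each $C\in c(J,K)$, and it is zero at all other points.*

*Proof.* For $x\le y$, naturality of $\varphi$ imposes exactly three conditions:

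- $\varphi_x=\varphi_y$ if $x,y\in J\cap K$;
- $\varphi_y=0$ if $y\in J\cap K$ and $x\in J\setminus K$;
- $\varphi_x=0$ if $x\in J\cap K$ and $y\in K\setminus J$. ∎

For intervals $I,J$ containing $x$, write $J\preceq_xI$ if the component of $x$ in $I\cap J$ belongs to $c(I,J)$. Equivalently, some morphism $\mathbb Z[I]\to\mathbb Z[J]$ is the identity at $x$.

This relation is reflexive and transitive. It is also antisymmetric. Indeed, a composite $\mathbb Z[I]\to\mathbb Z[J]\to\mathbb Z[I]$ that is the identity at $x$ is the identity on all of $I$, which forces $I\subseteq J$.

**Lemma 2 (Uniqueness).** *Let $f=\bigoplus N_I[I]$, and let $\Delta$ be a down-set for $\preceq_x$. The submodule $\bigoplus_{I\in\Delta}N_I$ of $f_x$ does not depend on the decomposition. Consequently, the bars and the isomorphism classes of the multiplicity modules depend only on $f$.*

*Proof.* Include the $I$-summand of one decomposition and project to the $J$-summand of another. By Lemma 1, the composite vanishes at $x$ unless $J\preceq_xI$. This gives one inclusion, and symmetry gives the other. Finally, $N_I$ is the quotient of the submodules attached to $\{J\preceq_xI\}$ and $\{J\prec_xI\}$. ∎

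## 5 Proof of Theorems 1 and 2: Necessity

Let $h$ be a module on a finite poset $F$, and let $K\subseteq F$ be convex. Define
$$\delta_K(h):\bigoplus_{x<y,\ y\in K}h_x\longrightarrow\bigoplus_{y\in K}h_y,\qquad Q_K(h)=\operatorname{coker}\delta_K(h).$$
Here an element $v$ of the summand indexed by $(x,y)$ is sent to $h(x\le y)v-v$ if $x\in K$, and to $h(x\le y)v$ otherwise. These are the naturality relations for a morphism to $N[K]$, so
$$\operatorname{Hom}(h,N[K])=\operatorname{Hom}_R(Q_K(h),N)\tag{1}$$
naturally in $h$ and $N$.

**Lemma 3.** *We have $Q_K(N[J])\cong N^{c(J,K)}$. Moreover, the cokernels in (C) are exactly the modules $Q_K(f|_F)$, with $F\subseteq P$ finite and $K\subseteq F$ convex.*

*Proof.* The first claim follows from (1) and Lemma 1.

Given $A\subseteq F$, let $K$ consist of the $x\in F$ such that $x\not\le a$ for all $a\in A$. A map from the cokernel in (C) to $N$ is a compatible family $(f_x\to N)_{x\in F}$ that vanishes on $A$. Equivalently, it vanishes outside $K$. Such a family is a morphism $f|_F\to N[K]$, so the cokernel is $Q_K(f|_F)$.

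Conversely, let $K\subseteq F$ be convex. Replacing $F$ by the down-set generated by $K$ does not change $Q_K$. Then $A=F\setminus K$ is down-closed, and the previous paragraph applies. ∎

**Lemma 4 (Necessity).** *If $f$ is pointwise projective and all its finite restrictions are interval decomposable, then (C) and (S) hold. If an arbitrary $f$ has a locally finite interval decomposition, then (B) holds.*

*Proof.* Write $f|_F=\bigoplus N_J[J]$. Each $N_J$ is a summand of some $f_x$, so it is projective. Lemma 3 gives (C), and $f^S|_F=\bigoplus\operatorname{Hom}_R(N_J,S)[J]$ gives (S).

For the second claim, each bar of $f|_F$ containing $x$ is the component of $x$ in $I\cap F$, for one of the finitely many bars $I\ni x$ of $f$. ∎

## 6 Proof of Theorems 1 and 2: Sufficiency

### 6.1 Finite posets

We split off one maximal bar at a time. Simple modules enter through the following form of Nakayama's lemma.

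**Lemma 5.**

1. *Let $u:U\to V$ be a homomorphism with $V$ finitely generated. If $\operatorname{Hom}(u,S)$ is injective for every simple $S$, then $u$ is surjective.*
2. *Let $U^0\to\dots\to U^r$ be a complex of finitely generated projectives. Suppose that, for every simple $S$, the complex $\operatorname{Hom}(U^\bullet,S)$ has homology only in degree $0$. Then $D=\ker(U^0\to U^1)$ is a summand of $U^0$, and restriction to $D$ identifies that homology with $\operatorname{Hom}(D,S)$.*

*Proof.* Part 1 holds because a nonzero finitely generated cokernel has a simple quotient. For part 2, if $r\ge1$, then the last differential is surjective by part 1. We can therefore split off a summand $U^r\xrightarrow{\cong}U^r$, leaving a shorter complex with the same properties. By induction, $U^\bullet$ is the direct sum of $D$, placed in degree $0$, and a contractible complex. ∎

**Proposition 1.** *Let $P$ be finite, and let $f$ be pointwise finitely generated and projective. Suppose that every $Q_K(f)$ is projective and every $f^S$ is interval decomposable. Then $f$ is interval decomposable.*

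*Proof.* Call an interval *active* if it is a bar of $f^S$ for some simple $S$. We use induction on the number of active intervals. If there are none, then $f=0$ by Lemma 5. Otherwise, choose an active interval $I$ that is maximal under inclusion.

*Step 1: the multiplicity module of $I$.* Let $\min I$ be the set of minimal elements of $I$. For $A\subseteq A'\subseteq\min I$, the inclusion $N[I\setminus A']\subseteq N[I\setminus A]$ corresponds under (1) to a surjection $Q_{I\setminus A}(f)\to Q_{I\setminus A'}(f)$. These maps form a commutative cube. Its total complex, with the usual signs, has terms
$$U^p=\bigoplus_{A\subseteq\min I,\ |A|=p}Q_{I\setminus A}(f).$$
These are finitely generated projectives, and $U^0=Q_I(f)$.

Fix a simple module $S$, and write $f^S=\bigoplus_JM_J[J]$. By (1), an element of $\operatorname{Hom}(Q_I(f),S)$ is a family $(\varphi_y\in f^S_y)_{y\in I}$ that defines a morphism $\mathbb Z[I]\to f^S$ of $P^{\mathrm{op}}$-modules. Lemma 1, applied to $P^{\mathrm{op}}$, gives
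$$\operatorname{Hom}(Q_I(f),S)=\bigoplus_J\ \bigoplus_{C\in c(J,I)}M_J,$$
where the term $(J,C)$ consists of families supported on $C$.

The subgroup $\operatorname{Hom}(Q_{I\setminus A}(f),S)$ consists of the families that vanish on $A$. It is thus the sum of the terms with $C\cap A=\emptyset$. Hence $\operatorname{Hom}(U^\bullet,S)$ is a direct sum over the pairs $(J,C)$. The summand for $(J,C)$ is $M_J$ tensored with the augmented chain complex of the simplex on the vertex set $(\min I)\setminus C$, with the empty face in degree $0$.

This summand is exact unless $\min I\subseteq C$. Since $C$ is up-closed in $I$, that inclusion forces $C=I$, and hence $I\subseteq J$. By maximality of $I$, either $J=I$ or $M_J=0$. So the homology of $\operatorname{Hom}(U^\bullet,S)$ is $M_I$, concentrated in degree $0$, where it is given by the coordinate $(I,I)$.

By Lemma 5, $D=\ker(U^0\to U^1)$ is a summand of $Q_I(f)$, and $\operatorname{Hom}(D,S)\cong M_I$ for every $S$.

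*Step 2: a surjection onto $D[I]$.* A retraction $\pi:Q_I(f)\to D$ corresponds under (1) to a morphism $\rho:f\to D[I]$. The morphism
$$\rho^S:\operatorname{Hom}(D,S)[I]\to f^S$$
sends $\psi$ to the family $\psi\pi$. Since $\psi\pi$ restricts to $\psi$ on $D$, Step 1 shows that $\rho^S$ followed by the projection to $M_I[I]$ is an isomorphism. Thus $\rho^S$ is a split monomorphism with cokernel $\bigoplus_{J\ne I}M_J[J]$.

By Lemma 5, $\rho$ is surjective. Put $f'=\ker\rho$. The sequence
$$0\to f'\to f\to D[I]\to0\tag{2}$$
splits at each point, because $D$ is projective. Hence $f'$ is pointwise finitely generated and projective, and $(f')^S\cong\bigoplus_{J\ne I}M_J[J]$. In particular, $f'$ has fewer active intervals than $f$.

*Step 3: $Q_K(f')$ is a summand of $Q_K(f)$.* Apply the snake lemma to (2) and $\delta_K$. We obtain an exact sequence
$$\ker\delta_K(f)\xrightarrow{u}\ker\delta_K(D[I])\to Q_K(f')\to Q_K(f)\to Q_K(D[I])\to0.$$
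For $h=f$ and $h=D[I]$, the map $\delta_K(h)$ is a map of finitely generated projectives with projective cokernel, so it is split. Its kernel is therefore finitely generated, and
$$\operatorname{Hom}(\ker\delta_K(h),S)=\operatorname{coker}\operatorname{Hom}(\delta_K(h),S).$$
The right side is an additive functor of the diagram $h^S$. Since $\rho^S$ is a split monomorphism, $\operatorname{Hom}(u,S)$ is injective. By Lemma 5, $u$ is surjective, so $Q_K(f')\to Q_K(f)$ is injective. Its cokernel $Q_K(D[I])$ is projective. The injection therefore splits, and $Q_K(f')$ is projective.

*Step 4: splitting (2).* By induction, $f'=\bigoplus_JN_J[J]$. By (1) and Step 3, each projection $f'\to N_J[J]$ extends to $f$. Together, these extensions give a retraction $f\to f'$. Thus $f\cong f'\oplus D[I]$. ∎

### 6.2 Infinite posets

In this subsection $f$ is arbitrary, all its finite restrictions are interval decomposable, and (B) holds. We construct the bars of $f$, then canonical submodules of each $f_x$, and then one summand for each bar.

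The letters $F$ and $G$ denote finite subsets of $P$. For convex $I$ and $x\in I\cap F$, let $I(F,x)$ be the component of $x$ in $I\cap F$. Let $\mathcal B_F(x)$ be the set of bars of $f|_F$ containing $x$. For $x\in F\subseteq F'$, restricting a decomposition shows that $J\mapsto J(F,x)$ maps $\mathcal B_{F'}(x)$ onto $\mathcal B_F(x)$.

Let $\mathcal B$ be the set of intervals $I\subseteq P$ such that $I(F,x)\in\mathcal B_F(x)$ for all $F$ and all $x\in I\cap F$. Let $\mathcal B(x)$ be the set of those containing $x$.

**Lemma 6.** *For each $x$ there is a finite set $F_x\ni x$ such that, for all $F\supseteq F_x$, the map $I\mapsto I(F,x)$ is an order isomorphism $(\mathcal B(x),\preceq_x)\to(\mathcal B_F(x),\preceq_x)$. In particular, $\mathcal B(x)$ is finite.*

*Proof.* By (B), we can choose $F_x$ with $|\mathcal B_{F_x}(x)|$ maximal. Above $F_x$, all transition maps are then bijective. To prove bijectivity in the lemma, it therefore suffices to identify $\mathcal B(x)$ with the set of compatible families $(J_F\in\mathcal B_F(x))_{F\ni x}$.

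Each $I\in\mathcal B(x)$ gives the family $(I(F,x))_F$, whose union is $I$ because $I$ is connected. Conversely, a compatible family increases with $F$, and its union $I$ is convex and connected.

Suppose that $y\in I\cap F$ is comparable to a point of $J_F$. Choose $F'\supseteq F$ with $y\in J_{F'}$. Then $y\in J_{F'}(F,x)=J_F$. This proves that $I(F,x)=J_F$.

Now take any $G$ and any $y\in I\cap G$. Choose $F'\supseteq G\cup\{x\}$ with $y\in J_{F'}$. Then $I(G,y)=J_{F'}(G,y)$ is a bar of $f|_G$. Hence $I\in\mathcal B(x)$.

It remains to compare the orders. The relation $J\preceq_xI$ passes to every restriction. If it fails, there is a path in $I\cap J$ from $x$ to some point $y$, together with a point $z$ such that either $z<y$ and $z\in I\setminus J$, or $z>y$ and $z\in J\setminus I$. The relation then fails on every $F$ containing this path and $z$. Enlarge $F_x$ by one such finite witness for each failing pair in $\mathcal B(x)$. ∎

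Given $G$, choose $F$ containing $F_x$ for every $x\in G$. Only finitely many $I\in\mathcal B$ meet $G$, so we may also require each $I\cap G$ to lie in a single component of $I\cap F$. By Lemma 6, the bars of $f|_F$ that meet $G$ correspond bijectively to these $I$. Restricting a decomposition of $f|_F$ to $G$ gives
$$f|_G=\bigoplus_{I\in\mathcal B}h^I,\qquad h^I\cong N'_I[I\cap G].$$
We call such a decomposition a *chart* on $G$.

For $x\in G$ and a down-set $\Delta\subseteq\mathcal B(x)$, put
$$f_x^\Delta=\bigoplus_{I\in\Delta}h^I_x.$$
This submodule depends on neither $G$ nor the chart. To see this, restrict the decompositions underlying two charts to $F_x$ and apply Lemmas 2 and 6. We write $f_x^{\preceq I}$ and $f_x^{\prec I}$ for the submodules attached to $\{J\preceq_xI\}$ and $\{J\prec_xI\}$.

**Lemma 7.** *For each $I\in\mathcal B$ there are a module $N$ and a morphism $s:N[I]\to f$ with the following property. For every $x\in I$, the map $s_x$ takes values in $f_x^{\preceq I}$ and induces an isomorphism $N\to f_x^{\preceq I}/f_x^{\prec I}$.*

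*Proof.* We filter $f^{\preceq I}$ and lift through the filtration one piece at a time.

*Step 1: the indexing set.* Let $\Omega$ be the set of pairs $(J,C)$ with $J\in\mathcal B$ and $C\in c(I,J)$. For $x\in I$, the pairs with $x\in C$ correspond bijectively to the finitely many $J\in\mathcal B(x)$ with $J\preceq_xI$. Order $\Omega$ by
$$(J,C)\le(J',C')\iff C\subseteq C'\text{ and }J\preceq_xJ'\text{ for all }x\in C.$$
The greatest element is $\omega=(I,I)$. Each element has only finitely many elements above it, so every nonempty subset of $\Omega$ has a maximal element.

We claim that one point suffices to test the order:
$$\text{if }x\in C\cap C'\text{ and }J\preceq_xJ',\text{ then }(J,C)\le(J',C').\tag{3}$$
Let $\alpha:\mathbb Z[I]\to\mathbb Z[J']$ be the identity on $C'$ and zero elsewhere. Let $\beta:\mathbb Z[J']\to\mathbb Z[J]$ be the identity at $x$. Then $\beta\alpha$ is the identity at $x$, and hence on all of $C$. Thus $C\subseteq C'$ and $\beta$ is the identity on $C$. This proves (3).

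*Step 2: the filtration.* For a down-set $Y\subseteq\Omega$, put $g^Y_x=f_x^\Delta$, where
$$\Delta=\{J:(J,C)\in Y\text{ for some }C\ni x\}.$$
By (3), $\Delta$ is a down-set of $\mathcal B(x)$.

In a chart on $G$, let $h^{(J,C)}$ be the part of $h^J$ supported on $C\cap G$. It is a submodule, since $C$ is up-closed in $J$, and it is isomorphic to $N'_J[C\cap G]$. We have
$$g^Y|_G=\bigoplus_{\xi\in Y}h^\xi.\tag{4}$$
Any two points lie in a common chart, so $g^Y$ is a submodule of $f$. Put $q^Y=g^\Omega/g^Y$. For $x\in I$, we have $g^\Omega_x=f_x^{\preceq I}$ and $g_x^{\Omega\setminus\{\omega\}}=f_x^{\prec I}$.

*Step 3: one lifting step.* Let $\xi=(J,C)$ be maximal in a down-set $Y$. Put $Y'=Y\setminus\{\xi\}$, and fix $z\in C$. Let $s:N[I]\to q^Y$ be a morphism. We claim that every lift of $s_z$ to $q_z^{Y'}$ extends to a lift $N[I]\to q^{Y'}$ of $s$.

Consider the finite sets $G\ni z$ for which $C\cap G$ is connected. Every finite set lies in such a $G$, because $C$ is connected. In a chart on $G$, equation (4) gives $q^{Y'}|_G\cong q^Y|_G\oplus h^\xi$, compatibly with the projection to $q^Y|_G$. Lifts of $s|_G$ therefore correspond to morphisms
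$$N[I\cap G]\to h^\xi\cong N'_J[C\cap G].$$
The set $C\cap G$ is connected and down-closed in $I\cap G$. By Lemma 1, there is exactly one such morphism with any prescribed value at $z$. So $s|_G$ has a unique lift with the given value at $z$. By uniqueness, these lifts are compatible as $G$ grows, and they define the required lift on $P$.

A lift of $s_z$ always exists, because $q_z^{Y'}\to q_z^Y$ is a split surjection by (4).

*Step 4: iteration.* Fix $z\in I$, and put $N=f_z^{\preceq I}/f_z^{\prec I}$. Apply Step 3 with $Y=\Omega$ and $\xi=\omega$, lifting the zero morphism by $\mathrm{id}_N$ at $z$. This gives $s^0:N[I]\to q^{\Omega\setminus\{\omega\}}$. It is an isomorphism at $z$. Using charts with $I\cap G$ connected, we see that it is an isomorphism at every point of $I$.

Consider the pairs $(Y,s)$ in which $Y\subseteq\Omega\setminus\{\omega\}$ is a down-set and $s:N[I]\to q^Y$ lifts $s^0$. Order them by shrinking $Y$ and lifting $s$. At each point $x$, only finitely many elements of $\Omega$ contribute to $q^Y_x$. Along a chain of pairs, $q_x^Y$ and $s_x$ are therefore eventually constant. So the chain has an upper bound, whose down-set is the intersection of the sets $Y$.

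By Zorn's lemma, there is a maximal pair. By Steps 1 and 3, it has $Y=\emptyset$. Its morphism $s:N[I]\to g^\Omega\subseteq f$ has the required property. ∎

We now drop the assumption (B) in order to prove the last assertion of Theorem 2.

**Lemma 8.** *If all finite restrictions of $f$ are interval decomposable and every $\operatorname{End}_R(f_x)$ is orthogonally finite, then (B) holds.*

*Proof.* Suppose that (B) fails at $x$. Choose $F_1\subseteq F_2\subseteq\cdots$ with $|\mathcal B_{F_n}(x)|\to\infty$. The sets $\mathcal B_{F_n}(x)$ are the levels of a finitely branching forest. By Lemma 2, the multiplicity module of each vertex is isomorphic to the direct sum of those of its children.

Call a vertex *large* if its number of descendants at level $n$ is unbounded in $n$. Some root is large, and every large vertex has a large child. An infinite path of large vertices passes through infinitely many vertices with at least two children. This yields decompositions $f_x=U_0$ and $U_n=U_{n+1}\oplus V_n$ with every $V_n\ne0$. The projections onto the $V_n$ form an infinite set of nonzero orthogonal idempotents, a contradiction. ∎

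*Proof of Theorem 2.* Necessity is Lemma 4, and the last assertion is Lemma 8. For sufficiency, sum the morphisms of Lemma 7 to obtain
$$\bigoplus_{I\in\mathcal B}N_I[I]\to f.$$
In a chart at $x$, this is a finite block matrix that is triangular for $\preceq_x$ and has invertible diagonal blocks. It is therefore an isomorphism. The decomposition is locally finite by Lemma 6. Each $N_I$ is isomorphic to $h^I_x$ for $x\in I$, which is a multiplicity module of a finite restriction. ∎

*Proof of Theorem 1.* The first assertion follows from Lemmas 3 and 4 and Proposition 1. The second follows from Theorem 2, since every interval decomposition of a pointwise finitely generated module is locally finite. The third also follows from Theorem 2, since $\operatorname{End}_R(f_x)$ is a corner of some $\operatorname{End}_R(R^n)$. ∎

## 7 Arbitrary Values and Proof of Theorem 3

Let $f$ be any nonzero module on a finite poset. Put $T=\bigoplus_xf_x$, $E=\operatorname{End}_R(T)^{\mathrm{op}}$ and $H=\operatorname{Hom}_R(T,-)$. The functor $H$ is an equivalence from the direct summands of finite powers of $T$ to the finitely generated projective $E$-modules. This is the standard device of projectivization [4, Section II.2]. Consequently,
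$$f\text{ is interval decomposable over }R\iff Hf\text{ is interval decomposable over }E.\tag{5}$$
Thus Proposition 1, which allows noncommutative rings, also governs modules with torsion.

**Proposition 2.** *A module $f$ on a finite poset is interval decomposable if and only if every $\delta_K(f)$ is split and $\Phi\circ f$ is interval decomposable for every additive contravariant functor $\Phi$ from $R$-modules to vector spaces.*

*Proof.* The map $\delta_K(N[J])$ is given by the integer matrix $\delta_K(\mathbb Z[J])$. By Lemma 3, this matrix has free cokernel, so it is split. Also, $\Phi\circ N[J]=\Phi(N)[J]$. This proves necessity.

Conversely, each $\delta_K(Hf)=H\delta_K(f)$ is split, so $Q_K(Hf)$ is projective. For a simple $E$-module $S$, take $\Phi=\operatorname{Hom}_E(H(-),S)$. Then $(Hf)^S=\Phi\circ f$ is interval decomposable. Apply Proposition 1 and (5). ∎

Proposition 2 and Theorem 2 together characterize the modules with a locally finite interval decomposition, with no hypothesis on $R$, $P$ or $f$.

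*Proof of Theorem 3.* Suppose that all finite restrictions decompose, and let $Z$ be a fence. The fence map of a summand $N[J]$ of $f|_Z$ is given by a bidiagonal matrix of ones. Integer row and column operations reduce this matrix to a diagonal matrix of zeros and ones. Hence $f_Z$ is split.

For the converse, we may assume that $P$ is finite, with Hasse diagram a path whose vertices are labelled $1,\dots,n$ in order. The functor $H$ preserves split maps. By (5), we may therefore assume that $f$ is pointwise finitely generated and projective. Every $f^S$ is interval decomposable by Theorem 4. By Proposition 1, it remains to show that every $Q_K(f)$ is projective.

Passing to components, we may assume that $K=\{i,\dots,j\}$. Let $b_1,\dots,b_r$ be the maximal elements of $K$ in order along the path. Let $a_t$ be the minimal element of $K$ between $b_t$ and $b_{t+1}$. Let $Z$ consist of these points, together with the neighbour $i-1$ if it lies below $i$ in $P$, and the neighbour $j+1$ if it lies below $j$.

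A morphism $f\to N[K]$ is determined by its components $\varphi_t:f_{b_t}\to N$. These are subject exactly to the relations
$$\varphi_t\,f(a_t\le b_t)=\varphi_{t+1}\,f(a_t\le b_{t+1})$$
and, when the corresponding neighbour belongs to $Z$,
$$\varphi_1\,f(i-1\le b_1)=0,\qquad\varphi_r\,f(j+1\le b_r)=0.$$
If $|Z|=1$, then $Q_K(f)=f_{b_1}$. Otherwise $Z$ is a fence, and replacing $\varphi_t$ by $(-1)^t\varphi_t$ shows that $Q_K(f)\cong\operatorname{coker}f_Z$. In both cases $Q_K(f)$ is projective.

Finally, let $P$ be a chain. Given a locally finite decomposition, each kernel or image in $f_x$ is a sum of some of the finitely many summands at $x$. So there are finitely many of them.

Conversely, suppose that the structure maps are split and that $f_x$ contains at most $m$ of their kernels and images. Consider the bars of $f|_F$ containing $x$. Distinct left endpoints $a$ give distinct images of $f(a\le x)$, and distinct right endpoints $b$ give distinct kernels of $f(x\le b)$. Hence there are at most $m^2$ such bars. Thus (B) holds, and Theorem 2 applies. ∎

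## 8 Conclusion

For pointwise finitely generated projective modules, interval decomposability over an arbitrary ring reduces to a cokernel condition, decomposability over fields, and a bound on the number of bars at each point. The second condition is automatic on chains and zigzags. The third is automatic exactly when all matrix rings over the coefficient ring are orthogonally finite. Replacing projective cokernels by split maps extends the theory to modules with torsion.

### 8.1 Future directions

We have not considered running times. The proof of Proposition 1 is constructive once a maximal active interval is known, so it may lead to a multiparameter version of the algorithm in [13]. Our results also do not cover decompositions in which infinitely many distinct bars pass through one point. Such decompositions occur only for modules that are not pointwise finitely generated.
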